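\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Generalized Circlet Inequalities: Existence, Number, and Strength of Circulant Facets for the TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gutekunst and Williamson proved that the circlet inequality, whose coefficients depend only on edge lengths, defines a facet of the symmetric Traveling Salesman Problem (TSP) polytope when the number $n$ of cities is divisible by four. We determine all $n\geq5$ for which a facet with this circulant symmetry exists: there is one if and only if $n$ is neither a prime nor the square of a prime. For even $n$, we place the circlet inequality in a family of $2^{n/4-o(n)}$ inequivalent circulant facets. We also show that the largest possible strength of a circulant facet, in the sense of Goemans, is exactly $10/9$. The strength of the circlet inequality tends to $1$, whereas we construct circulant facets whose strength tends to $10/9$ along the multiples of three and to $11/10$ along the remaining multiples of four. Both limits are best possible.
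\end{abstract}

\section{Introduction and Outline}

Label the vertices of $K_n$ by $\Z_n$, and let $STSP(n)$ be the convex hull of the incidence vectors of its Hamiltonian cycles, or \emph{tours}. Write $\|z\|_m$ for the distance from $z$ to the nearest multiple of $m$. The \emph{length} of an edge $\{u,v\}$ is $\|u-v\|_n$, and $t_i$ is the sum of the variables $x_e$ over the edges of length $i$. An inequality is \emph{circulant} if it has the form $\sum_i c_it_i\geq c_0$. A \emph{circulant facet} is a facet of $STSP(n)$ defined by such an inequality.

For $n=2d$ divisible by four, Gutekunst and Williamson \cite{GW23} proved that the \emph{circlet inequality}
\begin{equation}\label{eq:circlet}
\sum_{i\text{ odd}} i\,t_i+\sum_{i\text{ even}}(d-i)\,t_i\geq n-2
\end{equation}
is valid and facet-defining. Its strength, as defined by Goemans \cite{Goe95}, is $1+\gamma(d)$, where
$$\gamma(g)=\frac{g-2}{g(2g-3)}.$$
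This strength is $11/10$ at $n=8$ and decreases to $1$. The crown inequalities of Naddef and Rinaldi \cite{NR92} are also circulant, again for $4\mid n$, and are no stronger. When $n\equiv2\pmod 4$, one of the classical 2-matching inequalities is circulant. We know of no earlier circulant facet with $n$ odd.

Gutekunst and Williamson asked what other circulant facets exist. Gutekunst \cite{Gut25} has since studied the projection of $STSP(n)$ onto the variables $t_i$. He computed it for $n\leq14$, counted its vertices when $n$ is a prime or a prime square, and showed that it has superpolynomially many vertices when $n$ is a power of two. Our results concern facets of $STSP(n)$ itself. The first settles the range of $n$.

\begin{thm}\label{thm:exist}
For $n\geq5$, the polytope $STSP(n)$ has a circulant facet if and only if $n$ is neither a prime nor the square of a prime.
\end{thm}

For example, $t_5+t_6+2(t_1+t_2+t_4+t_7)\geq4$ defines a facet of $STSP(15)$. The second result comes from a family that contains Inequality (\ref{eq:circlet}), and whose validity has a one-paragraph proof.

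\begin{thm}\label{thm:count}
For even $n$, the polytope $STSP(n)$ has at least $2^{n/4-o(n)}$ circulant facets, no two of which are related by a relabeling of the vertices.
\end{thm}

The third result says how strong a circulant facet can be.

\begin{thm}\label{thm:strength}
Let $n\geq5$, and let $g$ be the least divisor of $n$ with $g\geq3$.
\begin{enumerate}
\item[(a)] Every circulant facet of $STSP(n)$ has strength at most $1+\gamma(g)\leq 10/9$.
\item[(b)] If $n=2g$, some circulant facet has strength exactly $1+\gamma(g)$.
\item[(c)] If $n\geq18g^2$, some circulant facet has strength at least $1+(1-4g^2/n)\gamma(g)$.
\end{enumerate}
\end{thm}

The proof of (a) also shows that the integrality gap of the subtour LP on \emph{metric} circulant instances is exactly $10/9$, and it constructs a tour within this factor. Gerace and Irving \cite{GI98} gave a $4/3$-approximation for these instances. Without the triangle inequality, the gap is $2$ \cite{GW19}.

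\subsection{Outline}

Section \ref{sec:back} collects the background we need. Section \ref{sec:valid} defines three families of inequalities and proves that they are valid, up to a technical lemma proved in Section \ref{sec:tech}. Section \ref{sec:facet} shows that all three are facet-defining and deduces Theorems \ref{thm:exist} and \ref{thm:count}. Section \ref{sec:strength} proves Theorem \ref{thm:strength}.

\section{Background}\label{sec:back}

\subsection{Circulant TSP}

For a circulant cost vector $c$, let $c(z)$ be the cost of the edges $\{v,v+z\}$, with $c(0)=0$. Define subgroups $\{0\}=H_0<H_1<\dots<H_L=\Z_n$ by letting $a_i$ be a cheapest element outside $H_{i-1}$ and setting $H_i=H_{i-1}+\langle a_i\rangle$. Put $w_i=c(a_i)$ and $r_i=[H_i:H_{i-1}]$. Let $Q_0$ be a single vertex, and form $Q_i$ by traversing $r_i$ translates of $Q_{i-1}$, separated by steps $a_i$. Then $Q_i$ is a Hamiltonian path of $H_i$ with cost
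$$P_i=r_iP_{i-1}+(r_i-1)w_i,\qquad P_0=0.$$
This greedy construction is due to Bach, Luby, and Goldwasser (see \cite{GLS85}).

Let $LP(c)$ be the value of the \emph{subtour LP}, which minimizes $cx$ over $x\geq0$ subject to the degree equations and to $x(\delta(S))\geq2$ for all $\emptyset\neq S\subsetneq\Z_n$.

\begin{thm}[Gutekunst and Williamson {\cite[Theorem 3.1]{GW19}}]\label{thm:LP}
For circulant $c\geq0$, we have $LP(c)=P_L+w_L=r_L(P_{L-1}+w_L)$.
\end{thm}

Several other ideas used below have earlier sources. Arranging cosets as columns is standard for the two-stripe problem \cite{GG07,GJW}, and splicing the cycles of adjacent cosets is standard for Hamiltonicity of circulant graphs \cite{BS91}. Our coefficients are modeled on the symmetric two-slope functions of Gomory and Johnson \cite{GJ72}.

\subsection{Facets and Strength}

The degree equations define the affine hull of $STSP(n)$ \cite{GP79}. If a vector of the form $(\lambda_u+\lambda_v)_{\{u,v\}}$ has the same sum at every vertex, then $\lambda$ is constant. A valid circulant inequality $cx\geq c_0$ with nonconstant $c$ therefore defines a proper face. To show that this face is a facet, we take any equation $fx=f_0$ satisfied by all tight tours, and reduce it to $0=0$ by subtracting multiples of the degree equations and of $cx=c_0$. Note that every translate of a tight tour is tight.

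The \emph{tight triangular form} of a circulant inequality is obtained by adding
$$\lambda=\max\{c_{uw}-c_{uv}-c_{vw}: u,v,w\text{ distinct}\}$$
to every coefficient and $n\lambda$ to the right-hand side. The new coefficients are metric. The \emph{strength} of the inequality \cite{Goe95} is $(c_0+n\lambda)/LP(c+\lambda)$.

\section{Three Families of Valid Inequalities}\label{sec:valid}

\subsection{Preliminaries: Notation and Lemmas}\label{sec:prelim}

All three families use the following observation.

\begin{lm}\label{lm:wind}
Let $k_1,\dots,k_m$ be integers whose sum is divisible by $g$ and whose partial sums meet every residue class mod $g$. If $\sum k_j\neq\pm g$, then $\sum|k_j|\geq2g-2$.
\end{lm}

\begin{proof}
If the sum is nonzero, it has absolute value at least $2g$. Otherwise the partial sums form a closed walk in $\Z$ through at least $g$ points.
\end{proof}

The rest of this subsection is needed only for the second and third families. Let $n=gr$ with $g\geq3$ and $r\geq3$. Choose $a,b\in\Z_n$ such that $a$ has order $r$ and $\langle a,b\rangle=\Z_n$, and define $\tau$ mod $r$ by
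$$gb+\tau a=0.$$
\emph{Column} $i$ is the coset $ib+\langle a\rangle$, with $i$ taken mod $g$. For $0\leq k\leq g/2$, the edge from $v$ (its \emph{tail}) to $v+sa+kb$ (its \emph{head}) has \emph{type} $(s,k)$, with $s$ taken mod $r$. It is \emph{vertical} if $k=0$, \emph{short} if $k=1$, and \emph{long} if $k\geq2$. \emph{Layer} $i$ consists of the edges between columns $i$ and $i+1$. Edges of types $(\pm1,0)$ and $(0,1)$ are \emph{free}.

Let $M\geq g$ be the number of nonvertical edges in a tour. Our inequalities have the form
\begin{equation}\label{eq:form}
\Phi:=\kappa(M-g)+\sum_e\pi(e)x_e\geq1,
\end{equation}
where the \emph{penalty} $\pi\geq0$ depends only on the type and vanishes exactly on free edges.

For $1\leq\sigma\leq r-1$, the sequence
$$0,1,\dots,\sigma-1,\ r-1,r-2,\dots,\sigma,$$
read in multiples of $a$ from any starting vertex, traverses a column with \emph{shift} $\sigma$. It uses only free edges if $\sigma\equiv\pm1$. Otherwise it uses exactly one edge that is not free, of type $(\sigma,0)$. Suppose that we traverse distinct columns with shifts $\sigma_j$ and join them by steps $s_ja+k_jb$, where $\sum k_j=wg$. The result closes into a cycle exactly when
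\begin{equation}\label{eq:close}
\sum\sigma_j+\sum s_j\equiv w\tau\pmod r.
\end{equation}
Let $R_m=\{-m,-m+2,\dots,m\}$ be the set of sums of $m$ signs, and let $I=\tau+R_g$ mod $r$. We use the following constructions, in which all unspecified edges are free.
\begin{itemize}
\item A \emph{round tour} traverses the columns in the order $0,1,\dots,g-1$.
\item A \emph{crossed tour} uses the order $i,\ i+k,i+k-1,\dots,i+1,\ i+k+1,\dots,i+g-1$, where $2\leq k\leq g/2$. It has two long edges, of types $(s,k)$ and $(s',k)$. Its other edges can all be free if $s+s'\in I$.
\item To \emph{insert} an unvisited column next to a visited one, delete a free vertical edge $\{u,v\}$ of the visited column. Add $\{u,u+b\}$, $\{v,v+b\}$, and the free path through the new column from $u+b$ to $v+b$. The same works with $-b$.
\item A \emph{folded tour} starts from the free cycle on one column and inserts the others in order. It uses two edges in every layer but one, so $M=2g-2$.
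\end{itemize}

An edge is \emph{closing} if it lies in a round tour whose other edges are free. A Hamiltonian path of a column whose only nonfree edge has type $(s,0)$ consists of two complementary arcs, and so has shift $\pm s$. Hence the closing edges are those of type $(s,1)$ with $s\in I$ and those of type $(\pm s,0)$ with $s\in\tau+R_{g-1}$.

Our technical lemma bounds how far a walk can shift inside a column.

\begin{lm}\label{lm:tech}
Suppose that $m$ walks, of total length $\ell$, together visit every vertex of the cycle $\Z_r$. Then their $2m$ ends can be paired so that the cyclic distances within the pairs sum to at most $\ell-r+2m$.
\end{lm}

\subsection{Even $n$}

Let $n=2d$ with $d\geq3$. A \emph{profile} is a function $\rho:\{0,\dots,d\}\to\Z$ with $\rho(0)=0$ and $D:=\rho(d)\geq3$ such that
$$|\rho(k+1)-\rho(k)|=1,\qquad \rho(k)+\rho(d-k)=D,\qquad \rho(k)\geq\min\{k,(D+1)/3\}.$$
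In particular $\rho(1)=1$, $\rho(2)=2$, and $\rho(k)\geq2$ for $k\geq2$. The \emph{offset} of an edge of length $i$ is $d-i$.

\begin{thm}\label{thm:A}
For every profile $\rho$, the following inequality is valid for $STSP(n)$:
\begin{equation}\label{eq:A}
\sum_{i=1}^d\rho(d-i)\,t_i\geq d+D-2.\tag{A}
\end{equation}
\end{thm}

\begin{proof}
Let $v_0,\dots,v_{n-1}$ be a tour with offsets $k_1\geq k_2\geq\dots\geq k_n$. At least $d$ offsets are positive. If $k_3\geq(D+1)/3$, the left side is at least $(D+1)+(d-3)$, as required. Otherwise $\rho(k_j)\geq k_j$ for all $j\geq3$, and we put $S=\sum_{j\geq3}k_j$. The points $v_j+jd$ form a closed walk in $\Z_{2d}$ that meets every residue class mod $d$, and its step lengths are the offsets. Lemma \ref{lm:wind} gives $k_1+k_2+S\geq2d-2$. Adding $d$ to two of the steps gives another such walk, so $(d-k_1)+(d-k_2)+S\geq2d-2$ as well. Thus $S\geq d-2+|k_1+k_2-d|$. It remains to add
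$$\rho(k_1)+\rho(k_2)=D+\rho(k_1)-\rho(d-k_2)\geq D-|k_1+k_2-d|.$$
\end{proof}

When $4\mid n$, the relabeling $v\mapsto(d+1)v$ fixes even lengths and exchanges the odd lengths $i$ and $d-i$. It turns the case $\rho(k)=k$ into Inequality (\ref{eq:circlet}). The circlet inequality is thus an upper bound on the total arc length of a tour through equally spaced points on a circle. Longest tours of this kind are a classical subject \cite{Kal75,QS65}.

\subsection{Odd $n$}

Let $n=gr$, where $3\leq g<r$ and both are odd. Take $a=g$ and $b=-(g+2)$, so that $\tau=g+2$ and
$$I=\{2,4,\dots,2g+2\},\qquad \tau+R_{g-1}=\{3,5,\dots,2g+1\}.$$
Since $r\geq g+2$ is odd, $0\notin I$ mod $r$. Thus no round tour consists of free edges, and no free edge is closing. \emph{Inequality (B)} is (\ref{eq:form}) with
$$\kappa=\begin{cases}1,&g=3\\ 1/2,&g\geq5,\end{cases}\qquad
\pi(e)=\begin{cases}0,&e\text{ free}\\ 1,&e\text{ closing}\\ 1/2,&\text{otherwise.}\end{cases}$$
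The example in the introduction has $g=3$ and $r=5$.

\begin{thm}
Inequality (B) is valid for $STSP(n)$.
\end{thm}

\begin{proof}
Suppose that $\Phi\leq1/2$. If $M=g$, at most one edge is not free. Then $g-1$ of the nonvertical edges are short and form a path through all the columns, so the tour is round. It must contain a closing edge, a contradiction. Otherwise $g\geq5$, $M=g+1$, and all edges are free. A sum of $g+1$ signs cannot be $\pm g$, so Lemma \ref{lm:wind} gives $g+1\geq2g-2$, again a contradiction.
\end{proof}

\subsection{A Family of Large Strength}

Let $g$ be the least divisor of $n$ with $g\geq3$, so that $g$ is $4$ or an odd prime. Suppose that $r=n/g\geq18g$. We need integers $p,q$ with
\begin{equation}\label{eq:pq}
p+q=r-2g,\qquad \gcd(q,r)=1,\qquad 0\leq q-p\leq\min\{7,2g-1\}.
\end{equation}
If $g\leq4$, let $q$ be the largest integer below $r/2$ that is prime to $r$. It is at least $r/2-2$, which gives (\ref{eq:pq}). If $g\geq5$, then $4\nmid r$ and every odd prime factor of $r$ is at least $g$. For even $r$, take $q-p=2$, which makes $q$ odd. For odd $r$, take $q-p\in\{1,3,5\}$ congruent to $2g$ mod $3$. In both cases every prime factor of $r-2q=2g-(q-p)$ is less than $g$, so $\gcd(q,r)=1$.

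Let $a$ be the multiple of $g$ with $qa=g$ in $\Z_n$, and let $b=a+1$. Then $gb=(g+q)a$, so
$$\tau=p+g\equiv-(q+g),\qquad I=\{p,p+2,\dots,p+2g\}.$$
Put
$$\kappa=\frac1{g-2},\qquad u_k=(k-1)\kappa,\qquad \epsilon=\frac{q-p}{2q}.$$
Since $q\geq8g$,
\begin{equation}\label{eq:kappa}
\kappa\geq 8/q\geq2\epsilon+1/q.
\end{equation}
For nonvertical types we take $s$ in the range $-q\leq s<p+2g$. Let $\phi(s)=|s|/q$ for $s\leq0$ and $\phi(s)=s/q+\epsilon$ for $s>0$. \emph{Inequality (C)} is (\ref{eq:form}) with
\begin{align*}
\pi(\pm s,0)&=(s-1)/p &&(1\leq s\leq p+1),\\
\pi(s,1)&=s/p &&(0\leq s\leq p),\\
\pi(s,1)&=|s|/q &&(-q\leq s\leq0),\\
\pi(s,k)&=\operatorname{median}\{u_k,\ \phi(s),\ 1-u_k\} &&(2\leq k\leq g/2).
\end{align*}
The remaining vertical and short edges are \emph{plateau edges}. They have penalty $1$ if they are closing and $1-1/q$ otherwise. When $g=4$, a long edge has two types, but its penalty is $1/2$ for both.

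We prove validity for walks as well as tours, since this will give the tight triangular form. Edges are counted with multiplicity.

\begin{thm}\label{thm:C}
Every closed walk with $N$ edges that visits all vertices satisfies
$$\Phi':=\Phi+(N-n)/p\geq1.$$
In particular, Inequality (C) is valid for $STSP(n)$.
\end{thm}

\begin{proof}
Every positive contribution to $\Phi'$ is at least $1/q$. If a plateau edge is the only positive contribution, then the walk is a round tour and that edge is closing. We may therefore assume that there is no plateau edge.

Write the nonvertical steps as $s_ja+k_jb$, where $\pm(s_j,k_j)$ is the type, and let $K=\sum|k_j|$. Each has penalty at least $u_{|k_j|}$, so $\Phi'\geq\kappa(K-g)$. We may assume that $K<2g-2$. By Lemma \ref{lm:wind}, we may then orient the walk so that $\sum k_j=g$.

Suppose that a long step has penalty $1-u_{|k_j|}=u_{g-|k_j|}$. Replace $k_j$ by $k_j-g\operatorname{sign}(k_j)$. The bound $\Phi'\geq\kappa(K-g)$ holds for the new sequence, whose sum is $0$ or $2g$, so Lemma \ref{lm:wind} finishes this case. Thus we may assume that every long edge has penalty $\max\{u_k,\phi(s)\}$. Every nonvertical step now has penalty at least $|s_j|/q$. By (\ref{eq:kappa}), a step with $k_j\geq2$ also has penalty at least $s_j/q+\epsilon$.

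Let $X=N-n+\sum(\|s\|_r-1)$, where the sum is over the vertical steps. The vertical steps and the term $(N-n)/p$ contribute $X/p$ to $\Phi'$. Route each vertical step along a shortest arc of its column, and apply Lemma \ref{lm:tech} to every column. This pairs the ends of the nonvertical steps, within columns, at total distance at most $X+M$.

\emph{Case 1: $M>g$.} Since $K\equiv g\pmod2$ and $g<K<2g-2$, we have $g\geq5$, so $g$ is odd. The pairing links the nonvertical steps into closed walks. Along each, the signed sum of the $k_j$ is a multiple of $g$. One of these sums is odd, and it equals $\pm g$ because $K<3g$. By (\ref{eq:close}),
$$\sum|s_j|+X+M\geq\|\tau\|_r=p+g.$$
Using (\ref{eq:kappa}), we get $\Phi'\geq\kappa(M-g)+(p+g-M)/q\geq p/q+\kappa-1/q\geq1$.

\emph{Case 2: $M=g$.} Each column is visited once, and the shifts have integer representatives with $\sum|\sigma_j|\leq X+g$. Let $S=\sum s_j$. By (\ref{eq:close}), either $X-S\geq q$ or $X+S\geq p$. In the first situation, $\Phi'\geq(X-S)/q\geq1$. In the second, if all $k_j=1$, then $\Phi'\geq(X+S)/p\geq1$.

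If not all $k_j$ equal $1$, then at least two of them are at least $2$. Indeed, one is, since their average is $1$. Suppose that it is the only one, and that it goes from $0$ to $k$. The remaining steps lead from $k$ to $g$ in $\Z$, rise only by ones, and repeat no residue. They therefore stay in $[k,g]$ and miss column $1$, a contradiction. Hence $\Phi'\geq(X+S)/q+2\epsilon\geq1$.
\end{proof}

\section{Proof of the Technical Lemma}\label{sec:tech}

\begin{proof}[Proof (of Lemma \ref{lm:tech})]
Let $y_e$ be the number of times the walks use edge $e$ of the cycle, and let $z$ be the number of edges with $y_e=0$. If $z\geq1$, these edges cut the cycle into $z$ arcs, each containing a walk. Hence $z\leq m$. The set $J$ of edges with $y_e$ even satisfies
$$|J|\leq\sum_e(y_e-1)+2z\leq\ell-r+2m.$$
In a cycle, an edge set and its complement have the same vertices of odd degree. The odd vertices of $J$ are therefore those that occur an odd number of times among the $2m$ ends. So $J$ contains edge-disjoint paths that pair these vertices, and the remaining ends can be paired at distance zero.
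\end{proof}

\section{The Inequalities are Facet-Defining}\label{sec:facet}

In each proof, $fx=f_0$ is an equation satisfied by all tight tours.

\subsection{Inequality (A)}

\begin{thm}\label{thm:Afacet}
For every profile, Inequality (A) defines a facet of $STSP(n)$.
\end{thm}

\begin{proof}
Call $\{i,i+d\}$ \emph{rung} $i$. A closed walk $y_0,\dots,y_{d-1}$ in $\Z_n$ that meets each residue mod $d$ once gives the tour $y_0+d,y_0,y_1+d,y_1,\dots$. This tour uses all the rungs, and its other offsets are the step lengths of the walk.

Use the degree equations to make $f=0$ on the rungs. Adding further multiples $\lambda_v$ with $\lambda_{v+d}=-\lambda_v$ preserves this. It changes the difference between the two edges of offset $1$ joining rungs $i$ and $i+1$ by $2(\lambda_i-\lambda_{i+1})$. As $\lambda_d=-\lambda_0$, these $d$ linear forms are independent. We may thus assume that both edges have the same value $\beta_i$.

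The closed walk $0,1,\dots,d-2$ gives a cycle through all rungs but one, with one edge of offset $d-2$. We can add the missing rung by replacing either rung $d-2$ or rung $0$ with a path of offsets $1,0,1$. Both tours are tight, so $\beta_{d-2}=\beta_{d-1}$. By translation, all $\beta_i$ are equal. Subtract a multiple of (A) to make them zero. The same tours now give $f=f_0$ on offset $d-2$, and the closed walk $0,1,\dots,d-1$ gives $f=f_0$ on offset $d-1$. If $d=3$, this shows that $f_0=0$, and we are done.

Let $d\geq4$. We claim that, for $2\leq k\leq d-2$,
\begin{equation}\label{eq:ind}
f=0\text{ on offset }k\qquad\text{and}\qquad f=f_0\text{ on offset }d-k.
\end{equation}
The sequence $0,k,k-1,\dots,1,k+1,k+2,\dots,d$ becomes a closed walk when $d$ is subtracted from one of its two steps of size $k$. This gives a tight tour whose offsets above $1$ are $k$ and $d-k$. So either half of (\ref{eq:ind}) implies the other, and (\ref{eq:ind}) holds for $k=2$.

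For $2\leq k\leq d-3$, consider the sequence
$$0,\ k,k-1,\dots,1,\ k+2,k+1,\ k+3,k+4,\dots,d.$$
Subtract $d$ from its step of size $k+1$ or from its first step. The resulting tours have offsets $\{2,k,d-k-1\}$ and $\{2,d-k,k+1\}$ above $1$. Their costs are $d+D-1\mp(\rho(k+1)-\rho(k))$, so one of them is tight. That tour carries (\ref{eq:ind}) from $k$ to $k+1$, which proves the claim. The cases $k=2$ and $k=d-2$ give $f_0=0$, and so $f=0$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:count})]
For large $d$, choose $D=\sqrt d+O(1)$ with $D\equiv d\pmod4$, and let $m=\lfloor D/7\rfloor$. Set $\rho(k)=k$ for $k\leq\lfloor D/2\rfloor$. An even number $(d-D)/2$ of steps remains up to $\lfloor d/2\rfloor$. Fill them with arbitrary blocks of $m$ rises and $m$ falls, alternating on any leftover steps, and extend by $\rho(d-k)=D-\rho(k)$. The middle values stay within $m+1$ of $D/2$, so $\rho$ is a profile. The number of choices is
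$$\binom{2m}{m}^{\lfloor(d-D)/(4m)\rfloor}=2^{n/4-o(n)}.$$

Suppose that a relabeling takes one of these facets to another. Both coefficient vectors have equal sums at all vertices, so after relabeling they differ only by a positive factor and an additive constant. Their two smallest values are $0$ and $1$, so they coincide. The relabeling thus preserves offsets $0$ and $1$. Two vertices differ by $\pm1$ exactly when they are joined by a path with offsets $0,1$. Hence the relabeling is a rotation or a reflection, and the two profiles are equal.
\end{proof}

\subsection{Inequality (B)}

\begin{thm}\label{thm:Bfacet}
Inequality (B) defines a facet of $STSP(n)$.
\end{thm}

\begin{proof}
The free vertical edges form disjoint odd cycles, so we can use the degree equations to make $f=0$ on them.

Suppose that a tight tour traverses the columns just before and after a nonvertical edge $e$ with shifts $+1$ and $-1$. Exchanging these shifts replaces $e$ by $e-2a$ and otherwise changes only free vertical edges. As $r$ is odd, it follows that $f$ is constant on the translates of $e$ by $\langle a\rangle$. We call this \emph{sliding}. It applies to every nonvertical edge of a tight round or crossed tour whose shifts are all $\pm1$ and are not all equal, since the shifts can be reordered.

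\emph{Short edges.} A round tour with one edge of type $(4,1)$ has shifts summing to $g-2$. By sliding, $f$ has a constant value $\beta_i$ on the free edges of layer $i$. Subtract a multiple of (B) so that $f_0=\sum\beta_i$. Then $f=\beta_i$ on the closing edges of layer $i$.

The other short edges have types $(2y,1)$ with $g+2\leq y\leq r-1$. There are none unless $r\geq g+4$. For $g+2\leq y\leq r-2$, the number $y'=r+g-y$ is in the same range. Edges of types $(2y,1)$ and $(2y',1)$, in any two layers, occur in a tight round tour with shifts summing to $2-g$. By sliding, $f-\beta_i$ has a constant value $F_i(y)$ on type $(2y,1)$ in layer $i$, and $F_i(y)+F_j(y')=0$ for all $i\neq j$. Since $g\geq3$, the value $F_i(y)=F(y)$ does not depend on $i$. Replacing $y$ by $y+1$ while keeping $y'$ gives another tight round tour, so $F(y+1)=F(y)$. Thus $F$ is constant on $[g+2,r-1]$, and $F(y)=-F(y')$ makes it zero. So $f=\beta_i$ on all of layer $i$.

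\emph{Vertical edges.} The closing ones have $f=0$. One of penalty $1/2$ has type $(2y+1,0)$ with $g+1\leq y\leq r-g-2$. It lies in a tight round tour with a short edge of type $(2(r+g-y),1)$, so it has $f=0$ too.

If $g=3$, there are no long edges and the folded tours are tight. They give
\begin{equation}\label{eq:fold}
2\sum_j\beta_j-2\beta_i=\sum_j\beta_j\quad\text{for all }i,
\end{equation}
which forces all $\beta_i=0$ and completes this case.

\emph{Long edges.} Let $g\geq5$. Sliding in crossed tours with $s+s'=4$ shows that $f$ has a constant value $G_{i,k}(s)$ on the edges of type $(s,k)$ with tail in column $i$. For $s+s'\in\{2,4\}$, crossed tours give
\begin{equation}\label{eq:G}
G_{i,k}(s)+G_{i+1,k}(s')=\beta_i+\beta_{i+k}.
\end{equation}
So $G_{i,k}$ has period $2$ in $s$, and is therefore constant.

Now take a cycle that skips column $i+1$ by one edge of type $(3,2)$, and insert that column from either side. Both tours are tight. They give $G_{i,2}=\beta_{i+1}-\beta_i$ and $G_{i,2}=\beta_i-\beta_{i+1}$. Hence $G_{i,2}=0$ and the $\beta_i$ are equal, so they vanish by (\ref{eq:G}). Finally, $G_{i+1,k}=-G_{i,k}$ and $g$ is odd, so $f=0$.
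\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:exist})]
For even $n$, apply Theorem \ref{thm:Afacet} with $\rho(k)=k$. For odd $n$, let $g$ be its least prime factor. If $n\notin\{g,g^2\}$, then $n/g>g$, and Theorem \ref{thm:Bfacet} applies.

Let $n\in\{g,g^2\}$. The optimal tours in these cases were found by Garfinkel \cite{Gar77} and by Beal, Bouabida, Gutekunst, and Rustad \cite{BBGR}. Suppose that a circulant inequality $cx\geq c_0$ defines a facet, so that $c$ is not constant. Let $a$ be a cheapest length, and let $b$ be a cheapest length prime to $n$.

If $c(a)=c(b)$, the edges of length $b$ form an optimal tour. Tight tours then avoid all edges of some more expensive length. For one such edge $e$, the facet is strictly contained in the proper face $x_e=0$, which is impossible.

If $c(a)<c(b)$, then $n=g^2$ and we are in the setting of Section \ref{sec:prelim} with $r=g$. Since $R_g$ contains every residue mod $g$, there is a round tour of free edges. Every tight tour therefore has $M=g$, so it enters every column exactly once. The facet is then strictly contained in the proper face on which column $0$ is entered once, which is again impossible.
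\end{proof}

\subsection{Inequality (C)}

\begin{thm}\label{thm:Cfacet}
Inequality (C) defines a facet of $STSP(n)$, and every edge lies in a tight tour.
\end{thm}

\begin{proof}
The tight tours used below, with their translates, cover all edges. Describe a round tour by the shift $\sigma_i$ in column $i$ and the type $(s_i,1)$ in layer $i$. It is tight in both of the following situations:
\begin{align}
&\text{all }\sigma_i\geq1,\quad\text{all }s_i\geq0,\quad\textstyle\sum(\sigma_i-1)+\sum s_i=p;\label{eq:pos}\\
&\text{all }\sigma_i=-1,\quad\text{all }s_i\leq0,\quad\textstyle\sum s_i=-q.\label{eq:neg}
\end{align}

\emph{Step 1: the tours (\ref{eq:pos}).} Use the degree equation at each $v$ to arrange that
$$f(v-a,v+a)=f(v-a,v)+f(v,v+a).$$
A column can be traversed with shift $2$ either as $0,1,-1,-2,\dots,3,2$ or as $0,-1,\dots,3,1,2$. Equating the values of these paths gives $f(v,v+a)=f(v+a,v+2a)$. After subtracting more degree equations, $f$ is $0$ on the free vertical edges and has a constant value $\alpha_i$ on type $(2,0)$ in column $i$.

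Let $f_i(y,s)$ be the value on the edge of type $(s,1)$ with tail $ya+ib$. For $0\leq s<p$, compare tours (\ref{eq:pos}) in which $(\sigma_i,s_i,\sigma_{i+1})$ is $(2,s,1)$, $(1,s+1,1)$, or $(1,s,2)$, and which agree elsewhere. They give
$$\alpha_i+f_i(y+1,s)=f_i(y,s+1)=f_i(y,s)+\alpha_{i+1}.$$
Summing over $y$ shows that the $\alpha_i$ are equal. Subtract a multiple of (C) to make them zero. Then $f_i(y,s)$ has a constant value $\beta_i$ for $0\leq s\leq p$, and $f_0=\sum\beta_i$. Tours (\ref{eq:pos}) with just one $\sigma_i>1$ give $f=0$ on type $(s,0)$ for $1\leq s\leq p+1$.

\emph{Step 2: the tours (\ref{eq:neg}).} For $v$ in column $i$, let $\beta_i+F(v,m)$ be the value on the edge of type $(-m,1)$ with tail $v-a$. Its head is $v+1-ma$, and $F(v,0)=0$. For $0\leq m<q$, comparing $(s_i,s_{i+1})=(-m,-1)$ with $(-m-1,0)$ gives
$$F(v,m)+F(v+1-ma,1)=F(v,m+1).$$
The case $m=0$ shows that $F(v,1)$ is a constant $F_1$, and then $F(v,m)=mF_1$. A tour with one $s_i=-q$ gives $F_1=0$.

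\emph{Step 3: plateau edges.} A closing plateau edge lies in a tight round tour whose other edges are free. Any other plateau edge lies in one whose only other nonfree edge has type $(-1,1)$. For vertical edges this uses $\lfloor r/2\rfloor\leq p+2g-1$, which follows from (\ref{eq:pq}). So $f=0$ on all vertical edges and $f=\beta_i$ on all of layer $i$. The folded tours are tight, so (\ref{eq:fold}) gives $\beta_i=0$ and $f_0=0$.

Only long edges remain. Call type $(s,k)$ \emph{low} if its penalty is $u_k$, \emph{high} if its penalty is $1-u_k$, and \emph{middle} otherwise. By (\ref{eq:kappa}), the low values of $s$ form an interval containing $-1$, $0$, and $1$.

\emph{Step 4: low edges.} Let $(s,k)$ be low, and let $(s',k')$ be low or equal to $(0,1)$. Suppose that $s-s'\in R_{k+k'}$. By (\ref{eq:close}), there is a cycle through the columns
$$0,\ k,k+1,\dots,k+k'-1,\ k-1,k-2,\dots,1$$
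that uses an edge $e$ of type $(s,k)$, an edge $e'$ of type $(s',k')$ traversed backwards, and free edges. Insert the remaining columns. The resulting tour has $\Phi=\kappa(g-k-k')+u_k+u_{k'}=1$, so
\begin{equation}\label{eq:low}
f(e)+f(e')=0.
\end{equation}
Taking $k'=k$ and $s'=s\pm2$, we see that $f$ vanishes on all low types $(s,k)$ of a given parity of $s$ once it vanishes on one. Taking $k=2$ and $(s',k')=(0,1)$ handles $k=2$ and odd $s$.

If $g=4$, this finishes the proof. All long edges are then low, and each has a type $(s,2)$ with $s$ an odd integer. That is clear if $r$ is odd. If $r$ is even, then $\tau$ is odd, and an edge of type $(s,2)$ also has type $(\tau-s,2)$.

Assume from now on that $g$ is odd. Let $e$ and $e'$ have type $(0,2)$. The shift sequences $+,-,+,-$ and $+,+,-,-$ give $f(e+b)=-f(e)=f(e+b+2a)$. Since $r$ or $q$ is odd, $gb=(g+q)a$ is a multiple of $2a$. Thus $f(e)=f(e+gb)=-f(e)$, which completes $k=2$. For $k\geq3$, use induction and (\ref{eq:low}) with $k'=k-1$, $s\in\{0,1\}$, and $s'=1-s$.

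\emph{Step 5: high edges.} For each high type $(s,k)$ there is a low type $(s',k)$ with $s+s'\in I$. Take $s'=-q-s$ if $s<0$, take $s'=p-s$ if $0<s\leq p$, and take $s'\in\{0,-1\}$ if $s>p$. The corresponding crossed tours are tight, so $f=0$ on high edges.

\emph{Step 6: middle edges.} Fix $k$, and let $\Sigma$ be the set of positive middle values of $s$. It is an interval, symmetric under $s\mapsto p-s$. It has at least two elements, since $q(1-2u_k)\geq q\kappa\geq8$. For $s,s'\in\Sigma$ with $m:=p-s-s'\geq0$, take a crossed tour with long edges $e,e'$ of types $(s,k),(s',k)$, with all shifts $+1$, and with one backward short step of type $(-m,1)$. It is tight, so $f(e)+f(e')=0$.

In these tours, the head of $e'$ and the tail of $e$ differ by a fixed element of $\Z_n$. Setting $s'=\min\Sigma$ shows that $f$ depends only on the tail of an edge with $s\in\Sigma$. Setting $s=\min\Sigma$ shows that it depends only on the head. Since $\Sigma$ contains consecutive integers, $f$ depends only on the column $i$ of the tail. Its values satisfy $G_i+G_{i+1}=0$, and $g$ is odd, so they vanish.

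The negative middle values form an interval symmetric under $s\mapsto-q-s$. For these, use shifts $-1$ and one forward short step of type $(-m,1)$, where $m=q+s+s'\geq0$. Now the head of $e$ and the tail of $e'$ differ by a fixed element, and the same argument applies with the largest negative middle value in place of $\min\Sigma$. Hence $f=0$.
\end{proof}

\section{The Strength of Circulant Facets}\label{sec:strength}

Note that $1/\gamma(h)=2h+h/(h-2)$ increases over the integers $h\geq3$, and that $\gamma(3)=1/9$. Our upper bound comes from comparing two tours.

\begin{prop}\label{prop:gap}
Let $c$ be a metric circulant cost vector, and let $g$ be the least divisor of $n$ with $g\geq3$. Then some tour costs at most $(1+\gamma(g))LP(c)$.
\end{prop}

\begin{proof}
By shortcutting, it suffices to find a connected spanning Eulerian multigraph of this cost. In the notation of Section \ref{sec:back}, put $h=r_L$, $w=w_L$, $Q=Q_{L-1}$, and $P=P_{L-1}$. Then $LP(c)=h(P+w)$. If $L=1$, the steps $a_1$ form a tour of this cost. If $h=2$, so do two translates of $Q$ joined at both ends.

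Assume that $L\geq2$ and $h\geq3$, so that $h\geq g$. Put $m=r_{L-1}$, $w'=w_{L-1}$, and $P'=P_{L-2}$. Then $P=mP'+(m-1)w'$, and every element of $H_{L-2}$ costs at most $P'$. Define
$$(A,B)=\begin{cases}(w'+P',\ -w'),&m=2\\ \left(\frac{m-2}{2}w'+P',\ w'+P'\right),&m\geq3.\end{cases}$$
In both cases, $2A+B\leq P$.

\emph{A tour of cost at most $LP(c)+A$.} Starting from $0$, do the following $h$ times: traverse a translate of $Q$ or of $-Q$, and then take the step $a_L$. This costs $LP(c)$, visits every vertex, and ends in $ja_{L-1}+H_{L-2}$ for some $j$. Returning to $0$ costs at most $\|j\|_mw'+P'$, which suffices if $m=2$. The ends of $Q$ differ by $-a_{L-1}$ mod $H_{L-2}$, so the choice of signs gives at least the values $j_0,j_0+2,j_0+4$ for some $j_0$. If $m\geq3$, one of these has $\|j\|_m\leq(m-2)/2$. Indeed, only the residue $m/2$ fails for even $m$, and only $(m\pm1)/2$ fail for odd $m$.

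\emph{A tour of cost at most $LP(c)+(h-2)(w+B)$.} If $m\geq3$, take the paths $Q+ia_L$ for $0\leq i<h$, and join corresponding ends of consecutive paths. Also join the two ends of each of the $h-2$ inner paths, at cost at most $B$ each. All degrees are then even.

If $m=2$, two translates of $Q_{L-2}$ and two edges $e_0,e_1$ of cost $w'$ form a cycle on $H_{L-1}$ of cost $P+w'$. (The edges are parallel if $L=2$.) Take its translates by $ia_L$ for $0\leq i<h$. Merge translates $i$ and $i+1$ by replacing their copies of $e_{i\bmod2}$ with two edges of cost $w$. In both cases the total cost is at most $hP+2(h-1)w+(h-2)B$, as claimed.

Let the cheaper tour cost $LP(c)+Y$. Then
$$\left(2+\frac1{h-2}\right)Y\leq2A+B+w\leq P+w=\frac{LP(c)}{h}.$$
Hence $Y\leq\gamma(h)LP(c)\leq\gamma(g)LP(c)$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:strength})]
(a) In tight triangular form, the coefficients are metric and circulant, and the right-hand side is the cost of an optimal tour. Apply Proposition \ref{prop:gap}.

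(b) Take Inequality (A) with $d=g$ and $\rho(k)=k$. Its coefficients are integers between $0$ and $d-1$, and the zeros form a matching. There is a triangle with offsets $0,1,d-1$, so $\lambda=d-2$. The right-hand side becomes $2d^2-2d-2$, and Theorem \ref{thm:LP} gives the LP value $d(2d-3)$. Their ratio is $1+\gamma(d)$.

(c) Write Inequality (C) as $cx\geq g\kappa+1$. Take a tight tour through an edge $\{u,w\}$, and replace this edge by $\{u,v\}$ and $\{v,w\}$. Theorem \ref{thm:C} gives $c_{uw}-c_{uv}-c_{vw}\leq1/p$. Equality holds for $u=v-a$ and $w=v+a$, so $\lambda=1/p$. Theorem \ref{thm:LP}, with $a_1=a$ and $a_2=b$, gives $LP(c+\lambda)=n/p+g\kappa$. Since $p>r/2-2g$, the strength is
$$1+\frac{1}{n/p+g\kappa}\geq1+\frac{1-4g/r}{2g+g\kappa}=1+\left(1-\frac{4g^2}{n}\right)\gamma(g).$$
\end{proof}

The case $n=6$ of (b) shows that the factor $10/9$ is attained, both as a strength and as a metric integrality gap.

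\section{Conclusions}

Circulant facets exist for every $n\geq5$ other than the primes and their squares. They are exponentially numerous when $n$ is even, and their best strength is governed by the least divisor $g\geq3$ of $n$.

We leave three questions open. Theorem \ref{thm:strength} is exact for $n=2g$ and asymptotically sharp as $n/g^2\to\infty$, but what is the best strength when $n$ is a product of two nearby primes? How many circulant facets are there for such $n$? Finally, the separation question of Gutekunst and Williamson \cite{GW23} applies to each of our three families: can a labeling that gives a violated inequality be found efficiently?

\end{document}
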